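\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Lp}{L_{\perp}}
\newcommand{\Ll}{L_{\parallel}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Gaussian limit of the magnetization probability density in critical Ising slabs:\\
a proof uniform in thickness and boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the magnetization probability density of the critical Ising model in a slab
$\Ll^{d-1}\times\Lp$, $d=2,3$, tends to a Gaussian if and only if the aspect ratio
$\rho=\Lp/\Ll$ tends to zero. The bounds are uniform in the thickness and in the boundary
conditions, which may be periodic or given by arbitrary surface fields. We obtain the variance
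up to constants and the first two corrections to the Gaussian. The deviation is exactly of order
$\rho^{d-1}$ for periodic and free boundaries, and of order $\rho^{(d-1)/2}$ for $(++)$
boundaries. In $d=3$ the proof builds on bulk estimates from recent preprints.
\end{abstract}

\maketitle

\section{Introduction}

When a critical fluid or magnet is confined to a film, the thickness sets the scale on which the
order parameter fluctuates. This principle of finite-size scaling underlies the description of
magnetic films, wetting layers and critical Casimir forces. One of its most direct tests is the
probability density of the order parameter \cite{Binder}, which depends on the shape of the
sample \cite{shape}. Lopes Cardozo and Holdsworth \cite{LCH} simulated critical Ising slabs in
two and three dimensions. They found that the density becomes Gaussian at small aspect ratio for
periodic, $(+-)$ and $(++)$ boundary conditions (BC), and explained this by dividing the slab
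into independent regions of volume $\Lp^d$.

That explanation assumes a correlation length of order $\Lp$. For periodic strips this is known,
and conformal invariance also predicts the leading kurtosis \cite{strip}. In three dimensions the
correlation length of a slab has been measured numerically \cite{screen}, but we know of no proof
that it is $O(\Lp)$. Rigorous central limit theorems \cite{Newman80,DT,GP} treat one fixed
noncritical system, and do not apply when the thickness grows with the lateral size. Rigorous
results on the critical density \cite{CGN,density} concern planar domains of fixed shape.

Here we prove the Gaussian limit with errors controlled by the aspect ratio alone, and determine
their order. The main step shows that the free energy of an interface across a periodic slab at
least doubles when the thickness is doubled. This reduces the problem to three estimates on the
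bulk critical point. They are classical in $d=2$. In $d=3$ we derive them from results in recent
preprints \cite{LMX,UB}, which we state in Sec.~\ref{sec:3D} and do not reprove. We then turn to
the particular effects of fixed boundaries.

\section{Form of the probability density in the slab limit}

The spins $S_x=\pm1$ occupy $N=\Ll^{d-1}\Lp$ sites, with $\Ll\ge\Lp\ge3$. Nearest neighbors
interact with the reduced critical coupling $K_c$ of $\mathbb Z^d$, and the lateral directions are
periodic. The confining direction is either periodic, with no field, or open, with
\emph{arbitrary} real site-dependent fields on the first and last layers. Surface fields $(0,0)$,
$(K_c,-K_c)$ and $(K_c,K_c)$ give free, $(+-)$ and $(++)$ BC.

Let $M=\sum_xS_x$ have cumulants $\kappa_k$, and let $m=M/N$. The standard deviation of $m$, the
skewness and the kurtosis are $\sigma=\sqrt{\kappa_2}/N$, $\gamma_1=\kappa_3/\kappa_2^{3/2}$ and
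$\gamma_2=\kappa_4/\kappa_2^2$. The density is $P(m)=\frac N2\mathbb P(M=Nm)$ on the grid
$m\in1+\frac2N\mathbb Z$. Its distance from a Gaussian is
\begin{equation}
\delta=\sup_m|\sigma P(m)-\varphi(u)|,\qquad u=\frac{m-\av m}{\sigma},\qquad
\varphi(u)=\frac{e^{-u^2/2}}{\sqrt{2\pi}} .
\end{equation}
The prediction of Ref.~\cite{LCH} is that $\delta\to0$ and
$\sigma\propto\Lp^{-\beta/\nu}\rho^{(d-1)/2}$ as $\rho\to0$.

Let $g(n)$ be the bulk critical two-point function at distance $n$ along an axis. The quantity
$\sqrt{g(\Lp)}$ plays the role of $\Lp^{-\beta/\nu}$, so that no exponent needs to be assumed. Put
\begin{equation}
v_n=n^d\sqrt{g(n)},\qquad v=v_{\Lp},\qquad \cN=N/\Lp^d=\rho^{-(d-1)} .
\end{equation}
Positive constants $c,C$ depend only on $d$, and $a\asymp b$ means $cb\le a\le Cb$.

\begin{theorem}
Let $d=2$ or $3$. The following hold for all sizes and all BC described above.
\begin{enumerate}
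\item[(i)] $\sigma\asymp\sqrt{g(\Lp)}\,\rho^{(d-1)/2}$.
\item[(ii)] $\av{e^{zM}}$ has no complex zero with $|z|\le c/v$, and
$|\kappa_k|/\kappa_2^{k/2}\le k!\,C^k\cN^{1-k/2}$ for $k\ge3$.
\item[(iii)] With the Hermite polynomials $H_k=(-1)^k\varphi^{(k)}/\varphi$, uniformly in $m$,
\begin{equation}\label{edge}
\Big|\sigma P(m)-\varphi(u)\Big[1+\frac{\gamma_1}{6}H_3(u)+\frac{\gamma_2}{24}H_4(u)
+\frac{\gamma_1^2}{72}H_6(u)\Big]\Big|\le C\cN^{-3/2}.
\end{equation}
In particular $\delta\le C\rho^{(d-1)/2}$.
\item[(iv)] For periodic and free BC, $-\gamma_2\asymp\delta\asymp\rho^{d-1}$. For $(+-)$ BC,
$\delta\le C\rho^{d-1}$. For $(++)$ BC, $-\gamma_1\asymp\delta\asymp\rho^{(d-1)/2}$.
\item[(v)] Along any sequence of sizes and BC, $\delta\to0$ if and only if $\rho\to0$.
\end{enumerate}
\end{theorem}

\section{Analytical method}\label{sec:method}

This section derives (i)--(iii), for all BC, from three bulk estimates.

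\subsection{Effective couplings and bulk estimates}

We use the Griffiths, FKG and GHS inequalities, the Lee--Yang theorem and the Fortuin--Kasteleyn
(FK) representation \cite{books}. Fields of mixed sign are controlled by the inequalities of Ding,
Song and Sun \cite{DSS}. On any finite ferromagnet, for arbitrary fields $f$, possibly infinite,
and finite fields $h\ge0$,
\begin{align}
\av{S_x}_{f+h}-\av{S_x}_{f-h}&\le2\av{S_x}_h,\label{D1}\\
0\le\Cov_f(S_x,S_y)&\le\av{S_xS_y}_0 .\label{D2}
\end{align}
Let $M_A$ be the total spin of a set $A$. The second derivative of $\ln\av{e^{sM_A}}_f$ is a
variance in a field, so Eq.~\eqref{D2} gives
\begin{equation}\label{subG}
\av{e^{s(M_A-\av{M_A}_f)}}_f\le e^{s^2\av{M_A^2}_0/2},\qquad s\in\mathbb R .
\end{equation}

Given disjoint sets $A$ and $B$, remove all fields and contract each set to a single spin. Write
$G(A,B)=\tanh\cJ(A,B)$ for the correlation of these two spins. Then $2\cJ=\ln(Z^{++}/Z^{+-})$ is
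the free energy of an interface between $A$ and $B$. It increases with $A$, $B$ and the couplings.
The number $G(A,B)$ is the FK connection probability in the contracted graph. It is also the mean
of the contracted spin $B$ when $A$ is pinned to $+$, so GHS gives
\begin{equation}\label{subadd}
G(A\cup A',B)\le G(A,B)+G(A',B).
\end{equation}

\begin{lemma}\label{ratio}
Consider a finite ferromagnet in arbitrary fields, with any spins outside $A\cup B$ pinned. For all
configurations $\xi$ on $A$ and $\tau,\tau'$ on $B$,
$\mathbb P(\xi|\tau)\le e^{8\cJ(A,B)}\,\mathbb P(\xi|\tau')$.
\end{lemma}

\begin{proof}
Marginals inherit the FKG lattice condition. Hence
\[
D(\xi,\tau)=\ln\frac{\mathbb P(\xi,\tau)\,\mathbb P(-,-)}{\mathbb P(\xi,-)\,\mathbb P(-,\tau)}
\]
increases in both arguments, and $0\le D\le D(+,+)=4\cJ_f$. Here $\cJ_f$ is the coupling in the
joint law of the two contracted spins, with the fields present. Add fields on these two spins that
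cancel the one-spin terms of that law. Their covariance becomes $\tanh\cJ_f$, so $\cJ_f\le\cJ$ by
Eq.~\eqref{D2}. Finally $\mathbb P(\xi|\tau)\propto\mathbb P(\xi,-)e^{D(\xi,\tau)}$, and changing
$\tau$ alters the weight and its normalization by a factor at most $e^{4\cJ}$ each.
\end{proof}

Let $\mu$ be the critical measure on $\mathbb Z^d$, and $\mu_n^+$ the measure on
$\Lambda_n=[-n,n]^d$ with all exterior spins $+$. Put $m_n^+=\mu_n^+(S_0)$ and
$\chi_n=\sum_{x\in\Lambda_n}\mu(S_0S_x)$. The function $g$ is nonincreasing, and
$g(|x|_1)\le\mu(S_0S_x)\le g(|x|_\infty)$ \cite{MMS}. Sections~\ref{sec:2D} and \ref{sec:3D}
establish that, for some integer $k_0\ge2$ and all $1\le n\le n'$,
\begin{align}
g(n)&\le C(n'/n)^{3/2}g(n'),\tag{A}\\
m_n^+&\asymp\sqrt{g(n)},\tag{B}\\
G(\Lambda_n,\Lambda_{k_0n}^c)&\le1/2 .\tag{W}
\end{align}

By (A), $\chi_n\asymp n^dg(n)$, $\mu(M_{\Lambda_n}^2)\asymp v_n^2$ and $v_n\ge cn^{5/4}$. Moreover,
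for a cube of side $\ell\ge1$ with arbitrary fixed exterior spins,
\begin{equation}\label{cube}
\operatorname{Var}(M_{\rm cube})\asymp v_\ell^2 .
\end{equation}
The upper bound follows from Eq.~\eqref{D2}. For the lower bound let
$n=\lfloor(\ell-1)/2k_0\rfloor$. If $n=0$, then $\ell$ is bounded and the variance of one spin
suffices. Otherwise the cube contains a translate of $\Lambda_{k_0n}$. By (W) and
Lemma~\ref{ratio}, the law of the spins in the central $\Lambda_n$ is at least $\mu/81$. The
variance of their sum is then at least $\mu(M_{\Lambda_n}^2)/81$, and by FKG the other spins can
only increase it.

\subsection{Doubling the thickness}

Fix two disjoint sets of lateral positions. Let $\cJ^{(L)}$ be the effective coupling between the
sets of sites above them, in the periodic slab of thickness $L\ge3$.

\begin{lemma}\label{double}
$\cJ^{(2L)}\ge2\cJ^{(L)}$.
\end{lemma}

The proof uses the duplicate variables of Lebowitz \cite{Leb}. Graphs and their covers have been
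compared before, for partition functions \cite{Ruozzi} and for Lee--Yang zeros \cite{Watanabe}.

\begin{proof}
Call the contracted spins $a$ and $b$. Two copies $S,S'$ of the thin slab that share $a$ and $b$
have effective coupling $2\cJ^{(L)}$. The thick slab is obtained from this pair by crossing the
bonds between layers $L$ and $1$, which we call the seam. Put $t=(S+S')/2$ and $q=(S-S')/2$. A pair
of bonds contributes $2K_c(t_xt_y+q_xq_y)$ to the exponent, and crossing it changes the sign of
$q_xq_y$.

At each site exactly one of $t,q$ is nonzero. Let $T=\{x:t_x\ne0\}$, which contains $a$ and $b$.
Let $Z_U$ and $\av\cdot_U$ refer to the Ising model with coupling $2K_c$ on the subgraph induced by
$U$. For the pair of slabs, $T$ has weight $Z_TZ_{T^c}$. By Griffiths' inequalities,
\[
Z_{U\cup\{x\}}/Z_U=2\Big\langle\cosh\Big(2K_c\sum_{y\in U,\,y\sim x}S_y\Big)\Big\rangle_U
\]
increases with $U$. This weight therefore satisfies the FKG lattice condition.

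For the thick slab the weight has an extra factor $R(T^c)$, the ratio of the partition functions
with and without the sign change. In the FK expansion, $R(U)$ is the probability that no open cycle
in $U$ uses an odd number of seam bonds. It decreases with $U$, so $R(T^c)$ increases with $T$. In
both systems the correlation of $a$ and $b$ given $T$ is $\av{S_aS_b}_T$, which also increases with
$T$. By FKG, the extra factor raises its average.
\end{proof}

Let $r=r_0\Lp$, with $r_0\ge8k_0$ an integer. Cut each lateral direction into arcs of length in
$[r,2r)$, or keep one arc if $\Ll<r$. This divides the slab into at most $\cN$ blocks $B_i$ of full
thickness. The blocks form a torus, on which we use the maximum distance. Let
$\theta_k=\tanh\cJ_k$ be the largest value of $G$ between a block and the union of all blocks at
distance at least $k$ from it, and zero if there are none.

\begin{lemma}\label{gap}
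For each $\varepsilon\in(0,1)$ there is an $r_0$, independent of the sizes and BC, such that
$8\cJ_k\le\varepsilon^k$ for all $k\ge2$.
\end{lemma}

By Eq.~\eqref{D2}, the correlation length of the slab is thus at most $C\Lp$.

\begin{proof}
Adding bonds increases $G$, so we may take periodic BC. Double the thickness $j$ times, with
$r\le2^j\Lp<2r$. The two sets defining $\theta_2$ are more than $r$ sites apart, and the sites at
lateral distance $\lfloor r/2\rfloor$ from the block separate them. In the thick slab, cover this
surface by at most $C$ translates of $\Lambda_n$ centered on it, with $n=\lfloor r/8k_0\rfloor$.
The concentric translates of $\Lambda_{k_0n+1}$ neither wrap around the slab nor meet the
contracted sets.

The FK probability of crossing one of these annuli is largest when its two boundaries are wired
together. It then equals $2G/(1+G)\le2/3$, with $G$ as in (W). By FKG, no annulus is crossed with
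probability at least $3^{-C}$. The two sets are then disconnected, so their effective coupling in
the thick slab is bounded by a constant. Lemma~\ref{double} gives
\begin{equation}
\theta_2\le\cJ_2\le C2^{-j}\le C/r_0 .
\end{equation}

Now let $U$ be the union of the at most 16 blocks at distance 2 from $B_i$, and $V$ the union of
those at distance at least $k+2$, with $k\ge2$. Contracting $U$ makes it a cut vertex. With
Eq.~\eqref{subadd},
\[
G(B_i,V)\le G(B_i,U)\,G(U,V)\le16\,\theta_2\theta_k .
\]
Since $\theta_3\le\theta_2$, we get $16\theta_k\le(16\theta_2)^{\lfloor k/2\rfloor}$. Choose $r_0$
so that $16\theta_2\le\varepsilon^3$. Then $8\cJ_k\le16\theta_k\le\varepsilon^k$.
\end{proof}

\subsection{Analyticity in the field}

We next expand around a measure with finite range of dependence, in the spirit of Olivieri and
Picco \cite{OP}. Color the blocks with nine colors so that blocks at distance 1 differ, and number
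them color by color. Let $\xi_i$ be the configuration of $B_i$. Let $p_{i,k}$ be its conditional
probability given the earlier blocks within distance $k$. Since $p_{i,k-1}$ is an average of
$p_{i,k}$, Lemmas~\ref{ratio} and \ref{gap} give
\begin{equation}\label{pik}
|\ln(p_{i,k}/p_{i,k-1})|\le\varepsilon^k,\qquad k\ge2 .
\end{equation}
We compare the Gibbs measure $\mathbb P=\prod_ip_{i,\infty}$ with the probability measure
$\mathbb Q=\prod_ip_{i,1}$, in three steps.

First, $\mathbb Q$ can be sampled block by block from independent random variables, one per block.
A block depends only on neighbors of lower color, so $\xi_i$ is a function of the variables within
distance 8.

Second, $\mathbb Q(\xi_i)\le C\,\mathbb P(\xi_i)$. Indeed, let $I$ be the smallest set of blocks
that contains $i$ and the earlier neighbors of all its members. It has at most $17^2$ elements, and
its law under $\mathbb Q$ is $\prod_{j\in I}p_{j,1}$. Under $\mathbb P$, each factor is conditioned
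in addition on some blocks at distance at least 2. This changes it by a factor at most
$e^{\varepsilon^2}$.

Third, $\ln(\mathbb P/\mathbb Q)$ is a constant plus small local terms. Start from the
configuration with all spins $+$, and change the blocks to $\xi_1,\xi_2,\dots$ one at a time. Let
$U_j$ be the change of $\ln(\mathbb P/\mathbb Q)$ at step $j$. The Hamiltonian and the $p_{i,1}$
are local, so $U_j$ depends only on blocks within distance 2 of $j$. On the other hand
$\ln(\mathbb P/\mathbb Q)=\sum_i\sum_{k\ge2}\ln(p_{i,k}/p_{i,k-1})$, so Eq.~\eqref{pik} gives
\[
|U_j|\le2\sum_{k\ge2}(2k+1)^2\varepsilon^k .
\]

With $X_j=M_{B_j}-\av{M_{B_j}}$ and $\zeta_j=e^{U_j+zX_j}-1$, we now have
\begin{equation}
\av{e^{z(M-\av M)}}=\frac{\Xi(z)}{\Xi(0)},\qquad \Xi(z)=\mathbb Q\Big[\prod_j(1+\zeta_j)\Big].
\end{equation}
Families of $\zeta_j$ more than 20 blocks apart are independent under $\mathbb Q$. Hence $\Xi$ is
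the partition function of a hard-core gas of polymers $\Gamma$, sets of blocks connected at range
20, with activities $\mathbb Q[\prod_{j\in\Gamma}\zeta_j]$. The $\zeta_j$ split into $p=41^2$
classes of independent variables. By H\"older's inequality, an activity has modulus at most
$\prod_{j\in\Gamma}\|\zeta_j\|_{L^p(\mathbb Q)}$. The Koteck\'y--Preiss theorem \cite{KP} gives an
absolute constant $\alpha>0$ with the following property: if all these norms are at most $\alpha$,
then $\Xi$ has an analytic logarithm, bounded in modulus by the number of blocks.

Fix $\varepsilon$, and with it $r_0$, so that $|e^{U_j}-1|\le\alpha/2$. To bound $X_j$, take the
periodic slab and pin to $+$ all spins outside two nonadjacent boxes around $x\ne y$. By (A) and
(B), $\av{S_xS_y}_0\le Cg(\min\{|x-y|_\infty,\Lp\})$. Summing gives $\av{M_{B_j}^2}_0\le Cv^2$.
Equation~\eqref{subG} and the second step then yield
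$\|e^{zX_j}-1\|_{L^p(\mathbb Q)}\le C|z|v$ for $|z|v\le1$. Therefore
\begin{equation}\label{analytic}
\psi(z)=\ln\av{e^{z(M-\av M)}}\ \text{ is analytic, with }\ |\psi(z)|\le2\cN,\ \text{ for }
|z|\le c/v .
\end{equation}
Cauchy's estimate gives $|\kappa_k|\le k!\,\cN(Cv)^k$ for $k\ge2$.

\subsection{Variance and Fourier inversion}

For $1\le\ell\le\Lp-2$, the interior layers contain at least $cN/\ell^d$ mutually nonadjacent cubes
of side $\ell$. Given all other spins, these cubes are independent and obey Eq.~\eqref{cube}.
Taking $\ell=\Lp-2$ gives $\kappa_2\ge c\cN v^2$. Thus $\kappa_2\asymp\cN v^2$, which proves (i)
and (ii).

The same conditioning controls the characteristic function, as in Refs.~\cite{DT,CGN}. We claim
that
\begin{equation}\label{fourier}
|\av{e^{ihM}}|\le e^{-c\cN\min\{\lambda^2,\lambda\}},\qquad \lambda=|h|v,\quad |h|\le\pi/2 .
\end{equation}
By Eq.~\eqref{subG}, the total spin of a cube has third absolute central moment at most
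$Cv_\ell^3$. A Taylor expansion then bounds the modulus of its characteristic function by
$e^{-ch^2v_\ell^2}$, provided $|h|v_\ell\le c_1$ for a small constant $c_1$. Take the largest
$\ell\le\Lp-2$ with this property.
\begin{itemize}
\item If $\ell=\Lp-2$, the total exponent is at least $c\cN\lambda^2$.
\item If $\ell<\Lp-2$, then $|h|v_\ell\ge2^{-d}c_1$. The exponent is at least
$c\cN(\Lp/\ell)^d\ge c\cN v/v_\ell\ge c\cN\lambda$.
\item If there is no such $\ell$, then $c\le|h|\le\pi/2$. A single spin with fixed neighbors has a
characteristic function of modulus at most $1-c$. The exponent is at least $cN\ge c\cN\lambda$.
\end{itemize}
This proves Eq.~\eqref{fourier}.

Let $X=(M-\av M)/\sqrt{\kappa_2}$. Fourier inversion on the grid gives
\begin{equation}
\sigma P(m)=\frac1{2\pi}\int_{|s|\le\pi\sqrt{\kappa_2}/2}e^{-isu}\av{e^{isX}}\,ds .
\end{equation}
For $|s|\le c_2\sqrt\cN$ with $c_2$ small, (ii) shows that $\av{e^{isX}}=e^{-s^2/2+E(s)}$, where
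\[
E(s)=\frac{\gamma_1}6(is)^3+\frac{\gamma_2}{24}(is)^4+O(|s|^5\cN^{-3/2}),\qquad
|E(s)|\le C|s|^3\cN^{-1/2}\le s^2/4 .
\]
Expanding $e^{E}$ to second order gives
\[
\av{e^{isX}}=e^{-s^2/2}\Big[1+\frac{\gamma_1}6(is)^3+\frac{\gamma_2}{24}(is)^4
+\frac{\gamma_1^2}{72}(is)^6\Big]+O\big((|s|^5+|s|^9)e^{-s^2/4}\cN^{-3/2}\big).
\]
The range $|s|>c_2\sqrt\cN$ contributes at most $Ce^{-c\cN}$, both to the inversion integral, by
Eq.~\eqref{fourier}, and to the integral of the explicit term. The inverse transform of
$(is)^ke^{-s^2/2}$ is $H_k\varphi$, which proves (iii).

\section{2D systems with periodic boundary conditions}\label{sec:2D}

In two dimensions $g(n)\asymp n^{-1/4}$ \cite{Wu} and $m_n^+\asymp n^{-1/8}$ \cite{DHN}, which give
(A) and (B). By the crossing estimates of Ref.~\cite{DHN}, an annulus with radii $n$ and $2n$
contains a dual FK circuit with probability at least $c$, whatever its BC. Using $k$ disjoint
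annuli bounds the connection probability by $(1-c)^k$, which gives (W). Parts (i)--(iii) therefore
hold, with $\sigma\asymp\Lp^{-1/8}\rho^{1/2}$.

We now bound the kurtosis away from zero, by an argument valid in both dimensions. Its first
ingredient holds for every BC: the response to a field saturates,
\begin{equation}\label{sat}
\psi'(\lambda/v)\le C\cN v\,\lambda^{3/5},\qquad\lambda\ge1 .
\end{equation}
By Eq.~\eqref{D1} and Griffiths' inequalities, $\psi'(h)$ is at most $2N$ times the magnetization
per spin of the periodic slab in the field $h/2$. For $1\le\ell\le\Lp/2$, pin to $+$ the spins
outside a translate of $\Lambda_{\ell-1}$, and integrate Eq.~\eqref{D2} over the field. This gives
\[
\psi'(h)\le2N(m^+_{\ell-1}+h\chi_{\ell-1})\le CN\sqrt{g(\ell)}\,(1+hv_\ell).
\]
Take $h=\lambda/v$ and $\ell=\lfloor\Lp\lambda^{-4/5}/2\rfloor$. By (A),
$\sqrt{g(\ell)}\le C\lambda^{3/5}\sqrt{g(\Lp)}$ and $hv_\ell\le C\lambda(\ell/\Lp)^{d-3/4}\le C$.
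Since $N\sqrt{g(\Lp)}=\cN v$, Eq.~\eqref{sat} follows. If $\ell=0$, then (A) gives
$\lambda^{3/5}\sqrt{g(\Lp)}\ge c$, and the trivial bound $\psi'\le2N$ suffices.

The second ingredient is a Lee--Yang inequality of the type introduced by Newman \cite{Newman75}.

\begin{lemma}\label{LY}
In a finite ferromagnet, let $F(h)$ be the mean of a spin $S_o$ when the only field is a uniform
field $h$ on a set $B$. Then $F(h)\ge F'(0)h+F'''(0)h^3/6$ for $h\ge0$.
\end{lemma}

\begin{proof}
Add a field $h'$ at $o$. By the Lee--Yang theorem, $F$ is analytic and $1+F(h)\tanh h'\ne0$ when
$h$ and $h'$ have positive real parts. Now $\tanh h'$ takes every value in the right half-plane
except 1. By continuity, $\operatorname{Re}F\ge0$ for $\operatorname{Re}h>0$. As $F$ is real on the
real axis, its Herglotz representation reads $F(h)/h=\omega_0+\int d\omega(s)/(h^2+s^2)$, with
$\omega_0\ge0$ and $\omega$ a positive measure. This is a convex function of $h^2$, so it lies above
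its tangent at zero.
\end{proof}

For periodic or free BC, take $B$ to be the whole slab and sum over $o$. This gives
$\psi'(h)\ge\kappa_2h+\kappa_4h^3/6$. With Eq.~\eqref{sat},
\[
-\frac{\kappa_4\lambda^3}{6v^3}\ge\cN v\,(c\lambda-C\lambda^{3/5}).
\]
A large fixed $\lambda$ gives $-\kappa_4\ge c\cN v^4$. Together with (ii), this proves
$-\gamma_2\asymp\rho^{d-1}$. Since $\gamma_1=0$, Eq.~\eqref{edge} gives $\delta\le C\rho^{d-1}$.
Evaluated at the grid point nearest $u=0$, it gives the matching lower bound for small $\rho$.
Part (v), proved below, extends that bound to all $\rho$.

\section{3D systems with periodic boundary conditions}\label{sec:3D}

It remains to establish (A), (B) and (W) on $\mathbb Z^3$. We import three results.
\begin{itemize}
\item The sliding-scale infrared bound $\chi_{n'}/n'^2\le C\chi_n/n^2$, for $n\le n'$
(Theorem 5.6 of Ref.~\cite{ADC}).
\item The bubble bound $\sum_{x\in\Lambda_n}\mu(S_0S_x)^2\le Cn^3g(n)^2$ \cite{UB}, in the form
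labeled (UB) in Ref.~\cite{LMX}.
\item Its consequences, proved by Li, Mei and Xia \cite{LMX}: estimate (B), which is part of their
Proposition 1.3, and
\begin{equation}\label{LMX}
\mu^+_{4n}(E)\le C\mu(E)\quad\text{for every spin event $E$ in }\Lambda_n,
\end{equation}
which is then their Proposition 3.1 with $s=L=n$.
\end{itemize}

The sum in the bubble bound increases with $n$ and is at least $cn^3g(n)^2$. This gives (A). Hence
$\chi_n\asymp n^3g(n)$, and the infrared bound becomes
\begin{equation}\label{decay}
g(n')\le C(n/n')\,g(n),\qquad n\le n' .
\end{equation}

Equation~\eqref{LMX} is a one-sided bound, whereas (W) requires a lower bound on $Z^{+-}$. To
bridge the gap, we show that two correlated spins must bias a weighted magnetization on every
surface between them. The next lemma is a linearized form of an idea of Ref.~\cite{LMX}, where the
bias on a separating layer is canceled and the couplings are varied at fixed means. We claim no
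priority for (W) itself as a bulk statement.

\begin{lemma}\label{sep}
In a finite ferromagnet without field, suppose every path from $a$ to $b$ meets a nonempty set
$\Sigma$ that contains neither. Then there is a convex combination $Y$ of the spins of $\Sigma$
such that
\begin{equation}
2\av{S_aS_b}\av{Y^2}\le\av{(S_a+S_b)Y}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be any real linear combination of spins. Apply Eq.~\eqref{D2} to the measure tilted by
$e^{sW}$, and expand to second order in $s$. This gives
\begin{equation}\label{second}
\frac{\partial\av{W^2}}{\partial K_{xy}}=\Cov(W^2,S_xS_y)\le2\av{WS_x}\av{WS_y}.
\end{equation}
For couplings $0\le K'\le K$, define
\[
\Phi(K')=\min_{w\ge0}\av{W^2}_{K'},\qquad W=S_a+S_b-\sum_{x\in\Sigma}w_xS_x .
\]
The covariance matrix is positive definite, so the minimizer is unique and continuous in $K'$. The
derivatives of $\Phi$ are therefore those of $\av{W^2}$ at fixed $w$. At the minimizer,
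$\av{WS_x}\le0$ on $\Sigma$, with equality where $w_x>0$.

Fix $\epsilon>0$ and let $K'$ maximize $\Phi(K')-\epsilon\sum_eK'_e$. Suppose that $w_x>0$ for some
$x$. By Eq.~\eqref{second}, this objective has derivative at most $-\epsilon$ in every coupling at
$x$, so all those couplings vanish. But then $\av{WS_x}=-w_x\ne0$, a contradiction. Hence $w=0$, and
$\av{(S_a+S_b)S_x}\le0$ on $\Sigma$. No path of positive couplings can then join $a$ to $\Sigma$,
so $\av{S_aS_b}_{K'}=0$ and $\Phi(K')=2$.

Letting $\epsilon\to0$ gives $\Phi(K)\le2$. For the minimizer $Y=\sum_xw_xS_x$ at $K$, this reads
\[
2\av{S_aS_b}\le2\av{(S_a+S_b)Y}-\av{Y^2}.
\]
If $w=0$, then $\av{S_aS_b}=0$ and the claim is trivial. Otherwise the right side is at most
$\av{(S_a+S_b)Y}^2/\av{Y^2}$, which is unchanged when $w$ is normalized.
\end{proof}

We can now prove (W). Let $n'=8^{k+1}n$ and $G=G(\Lambda_n,\Lambda_{n'}^c)$. Let $E$ be the event
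that all spins of $\Lambda_n$ are $+$, and put $\mu^{++}=\mu^+_{n'}(\,\cdot\,|E)$. For an event $E'$
in $\Lambda_{n'/4}\setminus\Lambda_{4n}$, Eq.~\eqref{LMX} and monotonicity give
\[
\mu^+_{n'}(E\cap E')\le C\mu(E\cap E')\le C\mu^+_{4n}(E)\,\mu(E')\le C\mu(E)\,\mu(E').
\]
Since $\mu^+_{n'}(E)\ge\mu(E)$, we have $\mu^{++}\le C\mu$ on this annulus.

The annulus contains the surfaces $\Sigma_j=\{|x|_\infty=R_j\}$, with $R_j=8^jn$ and $1\le j\le k$.
Contract $\Lambda_n$ to $a$ and $\Lambda_{n'}^c$ to $b$, and let $Y_j$ be given by Lemma~\ref{sep}
on $\Sigma_j$. By spin-flip symmetry and Griffiths' inequalities,
\[
0\le\av{(S_a+S_b)Y_j}\le2\mu^{++}(Y_j),\qquad\av{Y_j^2}\ge\mu(Y_j^2)\ge g(6R_j).
\]
The normalized variables $\hat Y_j=Y_j/\mu(Y_j^2)^{1/2}$ thus satisfy
$\mu^{++}(\hat Y_j)\ge\sqrt{G/2}$. Under $\mu$ they are only weakly correlated. For $i<j$, (A) and
Eq.~\eqref{decay} give
\[
\mu(\hat Y_i\hat Y_j)\le\frac{g(R_j-R_i)}{\sqrt{g(6R_i)\,g(6R_j)}}
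\le C\sqrt{\frac{g(R_j)}{g(R_i)}}\le C\,8^{-(j-i)/2}.
\]
Consequently
\[
\frac{k^2G}{2}\le\mu^{++}\Big[\Big(\sum_j\hat Y_j\Big)^2\Big]
\le C\mu\Big[\Big(\sum_j\hat Y_j\Big)^2\Big]\le Ck .
\]
So $G\le C/k$, and a large fixed $k$ gives (W).

The arguments of Secs.~\ref{sec:method} and \ref{sec:2D} now apply in $d=3$. In particular
$\sigma\asymp\sqrt{g(\Lp)}\,\rho$, and $-\gamma_2\asymp\rho^2$ for periodic and free BC.

\section{Effect of fixed boundary conditions}

\subsection{$(+-)$ boundary conditions}

Reflection in the middle plane, combined with a spin flip, shows that $\gamma_1=0$. Parts (ii) and
(iii) then give $\delta\le C\rho^{d-1}$.

In the simulations of Ref.~\cite{LCH} the $(+-)$ density is close to a Gaussian even for a cube,
and it was left open whether a deviation remains at finite $\rho$. One always does, for every BC.
This is the remaining implication in (v).

Suppose that $\delta\to0$ along a sequence with $\rho\ge\rho_0>0$. If $N$ stays bounded along a
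subsequence, then $\sigma$ is bounded below by (i). At $m=1+2/N$ the density vanishes while $u$
stays bounded, which is a contradiction. Hence $\Lp\to\infty$ and $\kappa_2\to\infty$. The grid
spacing in $u$ tends to zero, so $X$ converges in law to a standard Gaussian. Fatou's lemma gives
\[
\liminf\ln\av{e^{sX}}\ge s^2/2\quad\text{for every } s .
\]
But $\psi(h)\le h\psi'(h)$ by convexity. Equation~\eqref{sat} and $\kappa_2\asymp\cN v^2$ therefore
give $\ln\av{e^{sX}}\le C(\rho_0)s^{8/5}$ for all large $s$. This contradiction proves (v).

\subsection{$(++)$ boundary conditions}

We first show that $\av{S_x}\ge c\sqrt{g(\Lp)}$ at every site. Let $x$ lie in layer $k+1$, counted
from the nearest wall. The slab contains the translate of $\Lambda_k$ centered at $x$, with one face
on that wall. By GHS, $m_k^+$ is at most $2d$ times the central magnetization of this box when the
field $K_c$ acts on one face only. Griffiths' inequalities give
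$\av{S_x}\ge m_k^+/2d\ge m^+_{\Lp}/2d$, and (B) gives the claim.

Let $n=\lfloor(\Lp-3)/2k_0\rfloor$, and suppose first that $n\ge1$. Let $B$ be a translate of
$\Lambda_n$ whose concentric $\Lambda_{k_0n}$ lies in the interior layers. Let $a_k$ be the
cumulants of $M_B$, so that $a_1\ge cv$. Represent both walls by one fluctuating spin $S_o$, and
apply a field $h$ to $B$. Then
\[
F(h)=\av{S_o}_h=\tanh\big(a_1h+a_3h^3/6+O(h^5)\big).
\]
Thus $F'(0)=a_1$ and $F'''(0)=a_3-2a_1^3$. Also $F(h)\le G(B,\{o\})\le1/2$ by (W).
Lemma~\ref{LY} at $h=1/a_1$ gives
\[
\frac12\ge\frac23+\frac{a_3}{6a_1^3},\qquad\text{so that}\qquad a_3\le-a_1^3\le-cv^3 .
\]
If $n=0$, the thickness is bounded and we take for $B$ a single site. Then
$a_3=-2a_1(1-a_1^2)\le-cv^3$ as well.

By GHS all third joint cumulants of the spins are nonpositive. The slab contains at least $c\cN$
disjoint lateral translates of $B$, so $\kappa_3\le-c\cN v^3$. With (ii),
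\begin{equation}
-\gamma_1\asymp\rho^{(d-1)/2}.
\end{equation}
In $d=3$ this is the linear dependence on $\rho$ observed in Ref.~\cite{LCH}. Equation~\eqref{edge}
at the grid point nearest $u=1$ gives $\delta\ge c\rho^{(d-1)/2}$ for small $\rho$, and (v) covers
the other values. This completes the proof of the theorem.

\section{Conclusion}

A critical Ising slab fluctuates like $\rho^{-(d-1)}$ weakly dependent regions, for every thickness
and for arbitrary surface fields. The aspect ratio alone decides whether the magnetization density
approaches a Gaussian. The boundary conditions determine the leading correction, which is a
negative kurtosis for periodic and free boundaries and a larger negative skewness for $(++)$
boundaries. The two-dimensional results rest on established theorems, while the three-dimensional
ones also rest on the preprints \cite{LMX,UB}.

Our estimates hold up to constants. They do not show that the rescaled variance, skewness and
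kurtosis converge as $\Lp\to\infty$, and they do not fix the sign of the kurtosis for $(+-)$
boundaries. Determining these amplitudes is the natural next step toward a quantitative comparison
with simulations and with experiments on films.

\end{document}
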